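\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\DeclareMathOperator{\pad}{p}
\DeclareMathOperator{\suc}{s}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\spa}{Span}
\newcommand{\K}{\mathbb{K}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{Lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[theorem]{Definition}

\title{A short proof of the parametrization of the $B$-orbits\\
on a Hermitian symmetric variety in characteristic $2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a connected reductive group of type $\mathbf C$ over an algebraically closed field of characteristic $2$, and let $G/L$ be its Hermitian symmetric variety.
Carmassi proved that the orbits of a Borel subgroup in $G/L$ are indexed by the full admissible pairs.
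We give a short proof by linear algebra.
One Gram--Schmidt process produces the representatives, and two tests on the associated bilinear form tell them apart.
\end{abstract}

\section{Introduction}

Let $\K$ be an algebraically closed field and $G$ a connected reductive group over $\K$ with irreducible root system $\Phi$.
Choose a maximal torus $T$ and a Borel subgroup $B\supseteq T$.
Let $P\supseteq B$ be the maximal parabolic subgroup attached to a simple root $\alpha_P$ that has coefficient $1$ in the highest root.
Its unipotent radical $P^u$ is abelian, and if $L\supseteq T$ is its Levi subgroup one calls $G/L$ a \emph{Hermitian symmetric variety}.

Write $\Psi$ for the set of roots of $P^u$ and $W^P$ for the minimal length representatives of $W/W_P$, where $W$ and $W_P$ are the Weyl groups of $G$ and $L$.
Choose arbitrary parametrizations $u_\alpha\colon\K\to U_\alpha$ of the root subgroups.
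For $v\in W^P$ and $S\subseteq\Psi$ put
\[
\Phi^+(v)=\{\alpha\in\Psi\mid v(\alpha)<0\},\qquad
y_S=\prod_{\alpha\in S}u_\alpha(1),\qquad x_S=y_SL\in G/L.
\]
Thus $y_S$ is the element written $\exp(e_S)$ in \cite{Car}.

In characteristic different from $2$, the $B$-orbits in $G/L$ were described by Richardson and Springer \cite{RS}, and those in the Lie algebra of $P^u$ by Panyushev \cite{Pan}.
In the form given by Gandini and Maffei \cite{GM}, the orbits are the $Bvx_S$ with $S\subseteq\Phi^+(v)$ \emph{orthogonal}, that is, made of pairwise orthogonal roots.
Carmassi \cite{Car} settled characteristic $2$.
There the difficult case is type $\mathbf C$, which needs the following notion.
For a short root $\alpha\in\Psi$, let $\suc(\alpha)$ be the long root of $\Psi$ such that $\suc(\alpha)-\alpha$ is a positive root.

\begin{Definition}[Section 6, \cite{Car}]\label{def}
Let $\Phi$ be of type $\mathbf C$ and $v\in W^P$.
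A set $S\subseteq\Phi^+(v)$ is \emph{admissible} if $S=X(S)\sqcup Z(S)$, where
\begin{enumerate}
\item $X(S)$ is orthogonal;
\item each $\gamma\in Z(S)$ equals $\suc(\alpha)$ for a short root $\alpha\in X(S)$, denoted $\pad(\gamma)$.
\end{enumerate}
It is \emph{full admissible} for $v$ if moreover $\suc(\alpha)\in Z(S)$ whenever $\alpha\in S$ is short, $\suc(\alpha)\in\Phi^+(v)$, and one of the following holds:
\begin{enumerate}\setcounter{enumi}{2}
\item $\suc(\alpha)>\gamma$ and $\alpha\ngtr\gamma$ for some long $\gamma\in X(S)$;\footnote{The introduction of the arXiv version of \cite{Car} has the misprint $\alpha\nless\gamma$ here. We follow the definition given in Section 6 of that paper.}
\item $\suc(\alpha)>\gamma$ and $\alpha\ngtr\pad(\gamma)$ for some $\gamma\in Z(S)$.
\end{enumerate}
\end{Definition}

Our aim is a short proof of the main result of \cite{Car}.

\begin{theorem}[Carmassi]\label{main}
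Let $\K$ have characteristic $2$ and let $\Phi$ be of type $\mathbf C$. The following map is a bijection:
\begin{align*}
\{(v,S)\mid v\in W^P,\ S\text{ full admissible for }v\}&\longrightarrow\{B\text{-orbits in }G/L\}\\
(v,S)&\longmapsto Bvx_S.
\end{align*}
\end{theorem}

The proof in \cite{Car} first finds an admissible representative by an induction along the root poset, and then enlarges it through a completion procedure.
For uniqueness, it recovers $X(S)$ from a Bruhat double coset and a result of \cite{GM} on involutions, and $Z(S)$ from an extremal argument on supports.

We work with symmetric bilinear forms relative to a flag.
In this language the case $\Phi^+(v)=\Psi$ had been solved earlier by Szechtman \cite[Theorem 4.1]{Sz}, with different representatives.
He too reaches a provisional normal form and then corrects it, and he proves uniqueness by a descent, with several cases, on the entries of a change of basis.
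Kondrateva, Kuznetsov and Chebochko \cite[Section 1]{KKC} treat nondegenerate non-alternating forms relative to a flag, by means of numerical invariants.
The dual problem for quadratic forms is solved by Sanderson \cite{San}.

Two observations shorten the argument.
First, if the Gram--Schmidt process takes a non-isotropic pivot whenever it can, its output is already full admissible, so no completion or correction is needed.
Second, fullness says exactly that a long root can be detected by asking whether one subspace contains a non-isotropic vector.
This test uses only the matrix entries indexed by $\Phi^+(v)$, so it gives uniqueness for all $v$ at once.
The ingredients are classical.
In particular, our test for $X(S)$ is a form of the usual rank conditions on corner submatrices (see \cite{Sz}), and the use of the subspace of isotropic vectors together with the flag appears in \cite{KKC}.

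After fixing notations in Section 2, we reprove in Section 3 the reduction from $G/L$ to $P^u$ of \cite{GM}.
Section 4 proves Theorem \ref{main}.
Section 5, which is not needed for that proof, completes the parametrization with the easier types.
We do not discuss the results of \cite{Car} on the Bruhat order and on dimensions.

\section{Notations}

From now on $\K$ has characteristic $2$.
We write $\Phi_P$ for the root system of $L$, $\Phi_P^+$ for its positive roots, and $B_L=B\cap L$.
The coefficient of $\alpha_P$ is $0$ in the roots of $\Phi_P$ and $1$ in those of $\Psi$.
An element $v\in W$ lies in $W^P$ if and only if $v(\Phi_P^+)>0$.
The longest element $\omega^P$ of $W^P$ has $\Phi^+(\omega^P)=\Psi$.
As usual, $\beta\le\alpha$ means that $\alpha-\beta$ is a sum of simple roots.

The group $P^u$ is the direct product of the $U_\alpha$ with $\alpha\in\Psi$.
Two of its elements \emph{agree on} $D\subseteq\Psi$ if they have the same component in $U_\alpha$ for every $\alpha\in D$.

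\section{General results}

We need two textbook facts.
One is the decomposition $G=\bigsqcup_{v\in W^P}BvP$.
The other is that a closed $T$-stable subgroup of the unipotent radical of a Borel subgroup containing $T$ is the product, in any order, of the root subgroups that it contains \cite[28.1]{Hum}.
The next lemma is essentially \cite[Lemmas 4.1 and 4.2]{GM}.

\begin{Lemma}\label{red}
Every $B$-orbit in $G/L$ has the form $BvyL$ with $y\in P^u$ and a unique $v\in W^P$. Moreover:
\begin{enumerate}
\item if $\alpha\in\Phi^+(v)$, $\beta\in\Psi$ and $\beta\le\alpha$, then $\beta\in\Phi^+(v)$;
\item for $y,y'\in P^u$, we have $BvyL=Bvy'L$ if and only if $y'$ and $byb^{-1}$ agree on $\Phi^+(v)$ for some $b\in B_L$.
\end{enumerate}
\end{Lemma}

\begin{proof}
The first assertion follows from $P=P^uL$.
In (1), $\alpha-\beta$ is a sum of roots of $\Phi_P^+$, so $v(\beta)\le v(\alpha)<0$.

In (2), the orbits are equal if and only if $y'L=gyL$ for some $g\in v^{-1}Bv$, and such a $g$ lies in $P$.
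The root subgroups contained in $P\cap v^{-1}Bv$ are those of $\Psi\setminus\Phi^+(v)$ and $\Phi_P^+$.
Hence $P\cap v^{-1}Bv=U_vB_L$, where $U_v=\prod_{\alpha\in\Psi\setminus\Phi^+(v)}U_\alpha$.
For $g=zb$ with $z\in U_v$ and $b\in B_L$, the equation $y'L=gyL$ reads $y'=z\,byb^{-1}$.
\end{proof}

\section{The parametrization in the type C case}

We may assume $G=\Sp_{2n}$.
Indeed, let $\phi\colon\Sp_{2n}\to G$ be the simply connected covering of the derived group.
It is an isomorphism on each root subgroup, and $G$ is the product of the image of $\phi$ and the centre, which lies in $B\cap L$.
So $\phi$ induces a bijection $\Sp_{2n}/\phi^{-1}(L)\to G/L$ that respects the Borel orbits and the points $vx_S$.

In the usual coordinates,
\[
P^u=\left\{\begin{pmatrix}I&M\\0&I\end{pmatrix}\Bigm| M=M^t\right\},\qquad
B_L=\left\{\begin{pmatrix}b&0\\0&(b^t)^{-1}\end{pmatrix}\Bigm| b\in\mathrm{GL}_n\text{ upper triangular}\right\}.
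\]
We identify $P^u$ with the symmetric $n\times n$ matrices, so that conjugation becomes $M\mapsto bMb^t$.
The roots of $\Psi$ are the $e_i+e_j$ with $i\le j$, and $e_i+e_j$ corresponds to the entries $M_{ij}=M_{ji}$.
Two of them are orthogonal if and only if they share no index.
We have $\suc(e_i+e_j)=2e_i$ for $i<j$, and
\[
e_k+e_l\le e_i+e_j\iff k\ge i\text{ and }l\ge j\qquad(k\le l,\ i\le j).
\]

Let $M_S$ be the symmetric matrix with entries $1$ in the positions of $S$ and $0$ elsewhere.
Conditions (1) and (2) of Definition \ref{def} say that $\{1,\dots,n\}$ splits into singletons and pairs $i<j$ so that $M_S$ is the direct sum of blocks
\begin{equation}\label{blocks}
(0),\qquad(1),\qquad\begin{pmatrix}c&1\\1&0\end{pmatrix}\text{ with }c\in\{0,1\}.\tag{A}
\end{equation}
The entries $c=1$ make up $Z(S)$.
The matrix of $y_S$ has the same support as $M_S$, and a diagonal $b$ rescales it to $M_S$, block by block.
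So we may use $M_S$ in place of $y_S$.

According to which of the three kinds of block contains the index $k$, define $k^*$ to be $0$, $k$, or the other index of the pair.
Then $X(S)=\{e_k+e_{k^*}\mid k\le k^*\}$, and $2e_k\in S$ implies $k\le k^*$.
An admissible set $S$ is full admissible for $v$ if and only if
\begin{equation}\label{full}
i<k\le k^*<i^*,\quad 2e_k\in S,\quad 2e_i\in\Phi^+(v)\quad\Longrightarrow\quad 2e_i\in S.\tag{F}
\end{equation}
To see this, put $\alpha=e_i+e_{i^*}$ with $i<i^*$ and $\gamma=2e_k$ in Definition \ref{def}.
Both (3) and (4) read $2e_i>2e_k$ and $e_i+e_{i^*}\ngtr e_k+e_{k^*}$, that is, $i<k$ and $k^*<i^*$.

Let $V=\K^n$ be the space of row vectors, with standard basis $\varepsilon_1,\dots,\varepsilon_n$.
Put $V_i=\spa(\varepsilon_i,\dots,\varepsilon_n)$ and $V_{n+1}=0$.
Call a basis $w_1,\dots,w_n$ \emph{adapted} if $w_i\in V_i\setminus V_{i+1}$ for all $i$.
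Equivalently, the $w_i$ are the rows of an invertible upper triangular matrix $b$.
A symmetric matrix $M$ defines the form $f(x,y)=xMy^t$, whose Gram matrix in this basis is $bMb^t$.
A vector $x$ is \emph{isotropic} if $f(x,x)=0$.
In characteristic $2$ we have $f(x+y,x+y)=f(x,x)+f(y,y)$, so \emph{the isotropic vectors form a subspace}.

\begin{Lemma}\label{GS}
Every symmetric bilinear form $f$ on $V$ has an adapted basis with Gram matrix $M_R$, where $R$ is full admissible for $\omega^P$.
\end{Lemma}

\begin{proof}
We use induction on $n$, the case $n=0$ being empty.
Start from any adapted basis. We first split off a block containing the index $n$.

If $f(V,w_n)=0$, then $w_n$ gives a block $(0)$.
Otherwise let $i$ be the largest index with $f(w_i,w_n)\ne0$.
If $i=n$, rescale $w_n$ so that $f(w_n,w_n)=1$, and add multiples of $w_n$ to the other basis vectors to make them orthogonal to $w_n$.
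This gives a block $(1)$.

If $i<n$, then $w_n$ is isotropic and $f(x,w_n)\neq0$ for every $x\in V_i\setminus V_{i+1}$.
\emph{Choose $w_i$ in $V_i\setminus V_{i+1}$ to be non-isotropic if possible.}
Since this set spans $V_i$,
\begin{equation}\label{greedy}
\text{if $w_i$ is isotropic, then so is every vector of $V_i$.}\tag{$*$}
\end{equation}
Rescale $w_i$ and then $w_n$, so that $f(w_i,w_i)\in\{0,1\}$ and $f(w_i,w_n)=1$.
For each $k\ne i,n$, subtract $f(w_k,w_n)w_i$ from $w_k$ to make it orthogonal to $w_n$.
Then subtract a multiple of $w_n$ to make it orthogonal to $w_i$ as well.
The basis is still adapted, because $f(w_k,w_n)=0$ for $k>i$.
Now $w_i,w_n$ give a block of the third kind.

In each case, apply the induction hypothesis to the span of the remaining basis vectors, kept in their order.
We obtain an adapted basis of $V$ whose Gram matrix $M_R$ is a direct sum of blocks \eqref{blocks}, and \eqref{full} holds between any two blocks not containing $n$.
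The inequalities in \eqref{full} give $k\le k^*<n$, so the only case left is $i^*=n$.
That case is \eqref{greedy}.
\end{proof}

For the uniqueness, let $f_S$ be the form with matrix $M_S$, and put
\[
N_{i,j}(S)=\{x\in V_i\mid f_S(x,V_j)=0\}.
\]

\begin{Lemma}\label{tests}
Let $S$ be full admissible for $v$ and let $1\le i\le j\le n$.
\begin{enumerate}
\item $e_i+e_j\in X(S)$ if and only if $N_{i,j}(S)\subseteq V_{i+1}$ and $N_{i,j+1}(S)\nsubseteq V_{i+1}$.
\item Suppose $e_i+e_j\in X(S)$ and $2e_i\in\Phi^+(v)$.
Then $2e_i\in S$ if and only if $N_{i,j+1}(S)$ contains a non-isotropic vector.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $x=(x_1,\dots,x_n)$ and $x_0=0$.
By \eqref{blocks}, $f_S(x,\varepsilon_l)=x_{l^*}$ unless $2e_l\in Z(S)$.
In that case $l^*>l$, $f_S(x,\varepsilon_{l^*})=x_l$ and $f_S(x,\varepsilon_l)=x_l+x_{l^*}$.
So $f_S(x,V_j)=0$ if and only if $x_{l^*}=0$ for all $l\ge j$.
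This holds for $j=n+1$ too, and gives
\[
N_{i,j}(S)=\spa(\varepsilon_k\mid k\ge i,\ k^*<j).
\]
The two conditions in (1) therefore say that $i^*\ge j$ and $i^*\le j$, which proves (1).

In (2) we have $j=i^*$.
The space $N_{i,j+1}(S)$ contains a non-isotropic vector if and only if one of the $\varepsilon_k$ spanning it is non-isotropic.
This means that $2e_k\in S$ for some $k$ with $i\le k\le k^*\le i^*$.
If $2e_i\in S$, we can take $k=i$.
Conversely, given such a $k$, either $k=i$, or $i<k\le k^*<i^*$ and \eqref{full} applies.
In both cases $2e_i\in S$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{red} we may fix $v$. Put $D=\Phi^+(v)$.
We must show that for every symmetric $M$ there is exactly one $S$, full admissible for $v$, such that $M_S$ agrees on $D$ with some $bMb^t$.

\emph{Existence.}
Lemma \ref{GS} gives $bMb^t=M_R$, which agrees on $D$ with $M_S$ for $S=R\cap D$.
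If $\gamma\in Z(R)\cap D$, then $\pad(\gamma)<\gamma$ also lies in $D$, by Lemma \ref{red}(1).
So $S$ is admissible, with $X(S)=X(R)\cap D$ and $Z(S)=Z(R)\cap D$.
It is full admissible for $v$, because any root that (3) or (4) of Definition \ref{def} requires of $Z(S)$ lies in $D$ and is also required of $Z(R)$.

\emph{Uniqueness.}
Let $S,S'$ be full admissible for $v$ with $Bvx_S=Bvx_{S'}$, so that $M_{S'}$ agrees on $D$ with some $bM_Sb^t$.
Let $e_i+e_j\in D$ with $i\le j$.
By Lemma \ref{red}(1), $e_k+e_l\in D$ for all $k\ge i$ and $l\ge j$, so
\begin{equation}\label{iso}
f_{S'}(x,y)=f_S(xb,yb)\qquad\text{for all }x\in V_i,\ y\in V_j.\tag{$**$}
\end{equation}
The automorphism $x\mapsto xb$ preserves every $V_k$.
Hence it maps $N_{i,j}(S')$ onto $N_{i,j}(S)$ and $N_{i,j+1}(S')$ onto $N_{i,j+1}(S)$.
As $S,S'\subseteq D$, Lemma \ref{tests}(1) gives $X(S)=X(S')$.

Now let $2e_i\in Z(S)$, with $\pad(2e_i)=e_i+e_j$.
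Since $2e_i\in D$, equation \eqref{iso} holds on $V_i\times V_i$.
So the bijection $N_{i,j+1}(S')\to N_{i,j+1}(S)$ is an isometry, and Lemma \ref{tests}(2) gives $2e_i\in S'$.
Thus $S\subseteq S'$, and $S=S'$ by symmetry.
\end{proof}

\section{The simply laced case and the type B case}

The remaining parametrizations of \cite{Car} follow from the induction of \cite{GM}.
Carmassi uses that induction in the simply laced case, and we observe that it covers type $\mathbf B$ at the same time.

In type $\mathbf B$, the set $\Psi=\{e_1\}\cup\{e_1\pm e_i\mid i>1\}$ is totally ordered.
Its only short root is $\alpha_0=e_1$, which is orthogonal to no root of $\Psi$.
In the simply laced case we regard all roots as long.
Let $\mathcal H_v$ consist of the orthogonal subsets of $\Phi^+(v)$ and, in type $\mathbf B$, also of the pairs $\{\alpha_0,\gamma\}\subseteq\Phi^+(v)$ with $\gamma>\alpha_0$.

We use Chevalley's commutator formula \cite[Theorem 5.2.2]{Carter}.
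For $\gamma\in\Psi$ and $\delta\in\Phi_P^+$ it reads
\[
u_\delta(s)u_\gamma(t)u_\delta(-s)=u_\gamma(t)\,u_{\gamma+\delta}(cst)\,u_{\gamma+2\delta}(c's^2t),
\]
where factors not indexed by roots are omitted.
When $\gamma+\delta$ is a root, $c$ is a non-zero scalar times $2$ or $1$, according as $\gamma-\delta$ is a root or not.
So $c\ne0$ if $\gamma$ is long, while $U_{\alpha_0}$ commutes with every $U_\delta$.

\begin{theorem}[Carmassi]
If $\Phi$ is simply laced or of type $\mathbf B$, then $(v,S)\mapsto Bvx_S$ is a bijection from the pairs with $v\in W^P$ and $S\in\mathcal H_v$ onto the $B$-orbits in $G/L$.
\end{theorem}

\begin{proof}
We classify the orbits $BvyL$ by induction on the length of $v$.
For $v=1$ there is only one, by Lemma \ref{red}.
Otherwise choose a simple root $\alpha$ with $v'=s_\alpha v<v$, and put $\beta=-v^{-1}(\alpha)$.
Then $v'\in W^P$ and $\Phi^+(v)=\Phi^+(v')\sqcup\{\beta\}$.
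By Lemma \ref{red}(1) for $v'$, the root $\beta$ is maximal in $\Phi^+(v)$.
By induction and Lemma \ref{red}(2), each orbit $BvyL$ contains a point $vy_Su_\beta(t)L$, with $t\in\K$, for exactly one $S\in\mathcal H_{v'}$.
Fix $S$ and put $S'=S\cup\{\beta\}$.
It is enough to show that these points lie in the single orbit $Bvx_S$ if $S'\notin\mathcal H_v$, and in two distinct orbits $Bvx_S$ and $Bvx_{S'}$ otherwise.

Suppose $S'\notin\mathcal H_v$.
Then some long $\gamma\in S$ is not orthogonal to $\beta$.
This is clear if $\alpha_0\notin S$, and otherwise $S=\{e_1,e_1+e_i\}$ and $\beta=e_1+e_j$ for some $i,j$.
Roots of $\Psi$ have non-negative inner products, because their sums are not roots.
So $\delta=\beta-\gamma$ is a root, and $\delta\in\Phi_P^+$ by the maximality of $\beta$.
Any other $\tau\in S$ is either $\alpha_0$, or is long with $(\tau,\delta)=(\tau,\beta)\ge0$.
In both cases $U_\tau$ commutes with $U_\delta$.
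Hence the conjugate of $y_Su_\beta(t)$ by $u_\delta(s)$ agrees on $\Phi^+(v)$ with $y_Su_\beta(t+cs)$, where $c\neq0$.
So there is a single orbit.

Suppose $S'\in\mathcal H_v$.
Then $S'$ is linearly independent, so $y_Su_\beta(t)$ is $T$-conjugate to $y_{S'}$ for $t\ne0$.
It remains to separate $Bvx_S$ from $Bvx_{S'}$.
If $S=\{\alpha_0\}$, Lemma \ref{red}(2) does so, because $B_L$ normalizes $U_{\alpha_0}$.
Otherwise $S'$ is orthogonal.
The groups $\langle U_{v(\gamma)},U_{-v(\gamma)}\rangle$ with $\gamma\in S'$ then commute with one another, since any two distinct roots of $S'$ are long and orthogonal.
As $v(\gamma)<0$, the Bruhat decomposition in each of these groups gives
\[
vy_Rv^{-1}\in B\Bigl(\prod_{\gamma\in R}s_{v(\gamma)}\Bigr)B\qquad\text{for }R=S,S'.
\]
These two double cosets are different.
But $Bvyv^{-1}B$ depends only on the orbit $BvyL$, because the elements $z$ and $b$ in the proof of Lemma \ref{red} lie in $v^{-1}Bv$.
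\end{proof}

\end{document}
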